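# A sharp curvature criterion for recrossing-free dividing surfaces in driven chemical reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transition state theory for a driven reaction is exact when the moving dividing surface is never recrossed. For strongly anharmonic barriers this property has rested on simulation. We prove it for any number of bath modes, any friction, and driving of arbitrary strength and waveform, under one inequality between the curvature of the barrier and the range of curvature of each bath mode. Every reactive trajectory, however fast, crosses the surface exactly once, and no nonreactive trajectory crosses it. Reactant populations converge at least at the harmonic rate. The inequality is sharp: when it is reversed for a pair of bath modes, there is a periodically driven saddle with the same curvature bounds on which every surface of the standard form is recrossed.

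---

The rate of an activated process is found by counting the trajectories that pass through a bottleneck. The count reduces to a flux if there is a dividing surface (DS) that successful trajectories cross once and unsuccessful ones never reach. Transition state theory (TST) is then exact. When an external field shakes the bottleneck, it is not obvious that such a surface exists. Here we give an explicit condition on the potential that guarantees one, and we show that the condition cannot be relaxed.

The question arises whenever a reaction is driven by a laser or by a fluctuating environment. In a static potential, the DS is built on an unstable periodic orbit [1] or on a normally hyperbolic invariant manifold (NHIM) [2]. For a driven harmonic barrier it is carried by the transition state (TS) trajectory, which never leaves the barrier region [3]. Anharmonic corrections have been obtained from normal forms [4] and from perturbation theory [5]. Craven, Bartsch, and Hernandez [6] attached a DS to the periodic TS trajectory of a one-dimensional oscillating quartic barrier and found no recrossings in simulations. They later related the decay of the reactant population to the Floquet exponents of that orbit [7].

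With more degrees of freedom, the standard construction locates a time-dependent NHIM numerically and extends it along the reactive velocity [8,9]. Feldmaier *et al.* [9] assume that the NHIM has a single point above each point of the bath phase space. They note that there is no general proof that a recrossing-free surface of this form exists. Moving surfaces have recently also been introduced for quantum probability flow [10].

The rigorous persistence theorems [11,12] apply to small perturbations. Beyond that regime, invariant manifolds can be built from quadratic forms that grow along the difference of two solutions. We borrow this idea, which goes back to Smith [13], has been developed by Anikushin [14], and is closely related to sharp spectral gap conditions [15,16]. Those works do not treat dividing surfaces. What is new here is an explicit criterion for mechanical saddles that tolerates unbounded anharmonicity, the global absence of recrossings, and the converse. Without bath modes, our basic inequality reduces to classical Sturm comparison.

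Consider unit masses with configuration $q=(x,y)$, where $x$ is the reaction coordinate and $y\in\mathbb R^n$ collects $n\ge0$ bath coordinates. The velocities are $(v_x,v_y)$, and

$$
\ddot q+\gamma\dot q=-\nabla U(q,t),\qquad \gamma\ge0. \tag{1}
$$

We assume that $\nabla U$ and $\nabla^2U$ are continuous in $(q,t)$ and that $\nabla U(0,t)$ is polynomially bounded in $t$. The driving is otherwise restricted only by the matrix inequalities

$$
\nabla^2U\le\operatorname{diag}(-\omega_{\rm b}^2,k_1^+,\dots,k_n^+),\qquad
\nabla_y^2U\ge\operatorname{diag}(k_1^-,\dots,k_n^-), \tag{2}
$$

which are to hold for all $(q,t)$, with $\omega_{\rm b}>0$ and $-\omega_{\rm b}^2<k_j^-\le k_j^+$. The barrier may be arbitrarily steep. The model of Ref. [6],

$$
U=-\tfrac12\omega_{\rm b}^2[x-E(t)]^2-\tfrac14\epsilon[x-E(t)]^4,\qquad\epsilon\ge0, \tag{3}
$$

is a case with $n=0$. Barriers of finite width and thermal noise are treated at the end.

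The harmonic barrier, $\epsilon=0$, has the eigenvalues

$$
\lambda_{\rm u,s}=-\gamma/2\pm\Lambda,\qquad \Lambda=\sqrt{\omega_{\rm b}^2+\gamma^2/4}.
$$

We use them to classify trajectories in general. A trajectory *ends in the products* if $x\to+\infty$ in finite time or if $\liminf_{t\to\infty}e^{-\lambda_{\rm u}t}x>0$. It *ends in the reactants* if the same holds for $-x$. It is *forward trapped* if it exists at all later times and $x=o(e^{\lambda_{\rm u}t})$. Its origin, and backward trapping, are defined in the same way for decreasing time, with $\lambda_{\rm s}$ in place of $\lambda_{\rm u}$.

Growth rates are needed because a resonantly driven bath can drag the barrier top along with it. If $\partial_xU(0,y,t)$ is bounded, trapping simply means that $x$ stays bounded. Indeed, beyond some $|x|=R$ the outward force then exceeds $\omega_{\rm b}^2(|x|-R)$, so any outward motion there escapes at least at the harmonic rate.

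Our central result is the following. Suppose that every bath mode satisfies

$$
\boxed{\ \sqrt{k_j^++\omega_{\rm b}^2}-\sqrt{k_j^-+\omega_{\rm b}^2}\;<\;\lambda_{\rm u}-\lambda_{\rm s}=\sqrt{\gamma^2+4\omega_{\rm b}^2}.\ } \tag{4}
$$

**(i)** There are continuous critical velocities $V_{\rm s}(x,y,v_y,t)$ and $V_{\rm u}(x,y,v_y,t)$. A trajectory ends in the products, is forward trapped, or ends in the reactants according as $a_{\rm s}=v_x-V_{\rm s}$ is positive, zero, or negative. It starts in the reactants, is backward trapped, or starts in the products according as $a_{\rm u}=v_x-V_{\rm u}$ is positive, zero, or negative.

**(ii)** The trajectories trapped in both directions form a continuous graph $\mathcal N$, given by $x=x^\ddagger(y,v_y,t)$ and $v_x=v^\ddagger(y,v_y,t)$. The function $x^\ddagger$ is locally Lipschitz, and uniformly Lipschitz in $(y,v_y)$. A trajectory trapped in one time direction approaches a trajectory of $\mathcal N$ exponentially in that direction, in configuration space. If $U$ is periodic in time, so are all these functions.

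**(iii)** The surface

$$
x=x^\ddagger(y,v_y,t) \tag{5}
$$

is recrossing-free. A trajectory that goes from reactants to products, or from products to reactants, meets it exactly once, with $d(x-x^\ddagger)/dt=v_x-v^\ddagger\ne0$. No other trajectory meets it, except those of $\mathcal N$, which stay on it.

**(iv)** If a trajectory crosses the surface at a time $t_1\ge t_0+1$, then

$$
|a_{\rm s}(t_0)|\le C\,|a_{\rm u}(t_0)|\,e^{-(\lambda_{\rm u}-\lambda_{\rm s})(t_1-t_0)}, \tag{6}
$$

where $C$ depends only on $\gamma$ and the constants in Eq. (2).

The set $\mathcal N$ is the time-dependent NHIM of Ref. [9], and Eq. (5) is the surface used there. For $n=0$, condition (4) is empty and $\mathcal N$ is a single TS trajectory. The surface of Ref. [6] is therefore recrossing-free for every $\epsilon\ge0$, every friction, and every continuous, polynomially bounded $E(t)$.

To prove these statements, we first remove the friction. The variable $w=e^{\gamma t/2}q$ obeys

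$$
\ddot w=F(w,t),\qquad -\partial F/\partial w=\nabla^2U-\gamma^2/4. \tag{7}
$$

This change of variables preserves the form of all the graphs above, and it multiplies $x-x^\ddagger$, $a_{\rm s}$, and $a_{\rm u}$ by $e^{\gamma t/2}$. We keep the letters $x,y,v_x,v_y$ for the new variables. The threshold for escape is now $e^{\Lambda|t|}$ in both time directions, and $|F(0,t)|$ is at most a polynomial times $e^{\gamma|t|/2}$. These properties are invariant under $t\to-t$ and under $x\to-x$, so each statement proved below has a mirror image.

Condition (4) enters only through the choice of reference frequencies. Take $\nu_j>0$ slightly below $\Lambda+(k_j^-+\omega_{\rm b}^2)^{1/2}$. Then

$$
(\nu_j-\Lambda)^2<k_j^-+\omega_{\rm b}^2\le k_j^++\omega_{\rm b}^2<(\nu_j+\Lambda)^2 .
$$

Hence there is a $\rho$ with $\gamma/2<\rho<\Lambda$ such that

$$
|k_j^\pm-\gamma^2/4-\nu_j^2|\le d_j\equiv2\rho\nu_j\quad\text{for all }j.
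$$

Let $u=(\xi,\eta)$ be the difference of two configurations at the same time. Write the difference of the forces as $Lu+(f,g)$, where $Lu=(\Lambda^2\xi,-\nu_1^2\eta_1,\dots,-\nu_n^2\eta_n)$. We claim that

$$
\xi f\ge\sum_j\left(\frac{g_j^2}{2d_j}-\frac{d_j\eta_j^2}{2}\right). \tag{8}
$$

To see this, let $\bar H$ be the average of $-\partial F/\partial w$ along the segment joining the two configurations. Put $D=\operatorname{diag}(d_j)$ and $M=\operatorname{diag}(-\Lambda^2,\nu_j^2+d_j)-\bar H$. By Eq. (2), $M\ge0$ and $M_{yy}\le2D$. Also $Mu=(f,b)$ with $b=g+D\eta$. The Cauchy–Schwarz inequality for $M$, applied to $u$ and $(0,D^{-1}b)$, gives

$$
(b\cdot D^{-1}b)^2\le2\,(b\cdot D^{-1}b)\,(\xi f+\eta\cdot b).
$$

Thus $\xi f\ge\frac12b\cdot D^{-1}b-\eta\cdot b$, which is Eq. (8).

Now let $\delta=(\xi,\dot\xi,\eta,\dot\eta)$ be the difference of two trajectories. We compare a reactive action with a bath action by defining

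$$
J=\sum_j\frac{\dot\eta_j^2+\nu_j^2\eta_j^2}{2\nu_j},\qquad Q=\xi\dot\xi-J,\qquad Q^*=-\xi\dot\xi-J.
$$

Time reversal exchanges $Q$ and $Q^*$. We have $\dot J=\sum_j\dot\eta_jg_j/\nu_j$, and each term is at most $g_j^2/2d_j+d_j\dot\eta_j^2/2\nu_j^2$ in modulus. Equation (8) therefore gives

$$
|\dot J|\le\xi f+2\rho J. \tag{9}
$$

Since $d(\xi\dot\xi)/dt=\dot\xi^2+\Lambda^2\xi^2+\xi f$, the nonlinear force drops out of the bound on $\dot Q$:

$$
\dot Q\ge\dot\xi^2+\Lambda^2\xi^2-2\rho J\ge2\Lambda Q. \tag{10}
$$

Fix $\mu\in(\rho,\Lambda)$ and $\sigma>0$ with $\mu^2+\sigma^2<\Lambda^2$. For $s=0$ and $s=\sigma$, the form $Q_s=Q+s\xi^2$ satisfies

$$
\dot Q_s-2\mu Q_s\ge[\dot\xi-(\mu-s)\xi]^2+(\Lambda^2-\mu^2-s^2)\xi^2+2(\mu-\rho)J\ge\kappa|\delta|^2 \tag{11}
$$

with a constant $\kappa>0$.

Call a trajectory *forward tempered* if it exists at all later times and $\int^\infty e^{-2\mu t}(|w|^2+|\dot w|^2)\,dt<\infty$. Such a trajectory has $w=O(e^{\mu t})$, so it is forward trapped. For the difference of two of them, $e^{-2\mu t}Q_\sigma$ is integrable and, by Eq. (11), increasing. It must therefore be negative:

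$$
\xi\dot\xi+\sigma\xi^2<J\quad\text{for distinct forward tempered trajectories.} \tag{12}
$$

In particular, at most one of them has given values of $(x,y,v_y)$ at a given time $t_0$.

We next show that one always exists. Trajectories of Eq. (3) can blow up in finite time, so we use a boundary value problem. Choose a smooth, compactly supported curve $\phi(t)$ that has the prescribed $(x,y,v_y)$ at $t_0$, and put $w=\phi+u$. For $0\le\theta\le1$, consider

$$
\ddot u-Lu=\theta\,[F(\phi+u,t)-\ddot\phi-Lu],\qquad
\xi(t_0)=\xi(T)=0,\quad\eta(t_0)=\dot\eta(t_0)=0. \tag{13}
$$

With these conditions, the operator on the left has a compact inverse on $C([t_0,T])$. The right side equals $\theta(f,g)+\theta r$, where $r=F(\phi,t)-\ddot\phi$. The pair $\theta(f,g)$ still obeys Eq. (8), so Eq. (11) holds up to an error $O(|r||\delta|)$. Hence

$$
\dot Q-2\mu Q\ge\tfrac12\kappa|\delta|^2-C|r|^2 .
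$$

Here and below, $C$ is a constant that may change from line to line. The boundary conditions give $Q(t_0)=0$ and $Q(T)\le0$. Integration then yields

$$
\int_{t_0}^Te^{-2\mu t}|\delta|^2dt\le C\int_{t_0}^\infty e^{-2\mu t}|r|^2dt, \tag{14}
$$

and the right side is finite because $\mu>\gamma/2$. This bounds $u$ on compact intervals, uniformly in $\theta$ and $T$. Equation (13) then bounds $\ddot u$, and hence $\dot u$.

Schaefer's theorem [17] states that a continuous compact map $\mathcal T$ of a Banach space has a fixed point if the solutions of $u=\theta\mathcal Tu$, $0\le\theta\le1$, form a bounded set. So Eq. (13) is solvable at $\theta=1$. By the Arzelà–Ascoli theorem, a subsequence of these solutions converges as $T\to\infty$, and Eq. (14) shows that the limit is tempered. Its initial velocity $v_x$ defines $V_{\rm s}$.

The bound (14) is locally uniform in the prescribed data, including $t_0$. Thus $V_{\rm s}$ is locally bounded, and when the data converge, every limit of the corresponding trajectories is tempered. Uniqueness then shows that $V_{\rm s}$ is continuous. Time reversal gives $V_{\rm u}$.

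To determine the fate of the other trajectories, take two that differ at $t_0$ only in $v_x$, by an amount $a>0$. Then $Q(t_0)=0$, and Eq. (11) gives $Q>0$ afterward. Thus $\xi\dot\xi>J$, and $\xi$ and $\dot\xi$ remain positive. By Eq. (9), $\xi f\ge-2\rho J\ge-2\rho\,\xi\dot\xi$. It follows that $\ddot\xi\ge-2\rho\dot\xi$, and so $\dot\xi\ge ae^{-2\rho(t-t_0)}$. Using Eq. (11) for one unit of time and Eq. (10) thereafter, we obtain

$$
Q(t)\ge c_0\,a^2e^{2\Lambda(t-t_0)}\qquad(t\ge t_0+1), \tag{15}
$$

with $c_0=\kappa e^{-4\rho-2\Lambda}$, for as long as both trajectories exist.

Apply this to a trajectory with $a_{\rm s}>0$ and the tempered trajectory that shares its initial $(x,y,v_y)$. If the first exists forever, then $\xi\dot\xi\ge Q$ shows that $\xi$ grows at least like $e^{\Lambda t}$. If it ceases to exist at a finite time, the increasing function $\xi$ must diverge. Otherwise $\int J\,dt\le\int\xi\dot\xi\,dt$ would be finite, the configuration and the force would stay bounded, and the trajectory could be continued. In both cases it ends in the products. With the mirror images, this proves (i). It also shows that tempered and trapped trajectories are the same, and that the signs of $a_{\rm s}$ and $a_{\rm u}$ are conserved.

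We turn to $\mathcal N$. At fixed $(y,v_y,t)$, Eq. (12) shows that all difference quotients of $V_{\rm s}$ with respect to $x$ are below $-\sigma$. Those of $V_{\rm u}$ are above $\sigma$. The two graphs therefore meet in exactly one point $(x^\ddagger,v^\ddagger)$, which depends continuously on $(y,v_y,t)$.

For two points of $\mathcal N$, adding Eq. (12) to its time reverse gives $\sigma\xi^2\le J$. This is a uniform Lipschitz bound on $x^\ddagger$ in $(y,v_y)$. It is homogeneous in $\delta$, so it is also uniform in the original variables. Following a trajectory of $\mathcal N$ for a short time shows that $x^\ddagger$ is locally Lipschitz in $t$. Periodicity follows because a shift by one period of $U$ preserves the fate of every trajectory.

Write $h=x-x^\ddagger$ and $p=v_x-v^\ddagger$. The monotonicity of $V_{\rm s}$ and $V_{\rm u}$ implies that

$$
\operatorname{sgn}h=\operatorname{sgn}(a_{\rm s}-a_{\rm u}),\qquad p\ \text{lies between }a_{\rm s}\text{ and }a_{\rm u}. \tag{16}
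$$

We need one more estimate. Let $z$ be any phase space point and $z'$ a forward trapped point at the same time. Then $z-z'$ is the sum of $(0,a_{\rm s},0,0)$ and a difference of two forward trapped points. Equation (12) gives

$$
Q(z-z')\le a_{\rm s}\xi-\sigma\xi^2\le a_{\rm s}^2/4\sigma. \tag{17}
$$

Likewise, $Q^*(z-z')\le a_{\rm u}^2/4\sigma$ if $z'$ is backward trapped.

We now show that *a trajectory $z$ with $hp\le0$ at all times after $t_0$ is forward trapped and approaches a trajectory of $\mathcal N$.* Let $[t_0,T)$ be its maximal forward interval of existence. For $t_1<T$, let $z_1$ be the trajectory of $\mathcal N$ that has the same $(y,v_y)$ at $t_1$. The difference $z-z_1$ has $Q^*(t_1)=-hp\ge0$. The time reverses of Eqs. (11) and (17) give

$$
\kappa\int_{t_0}^{t_1}e^{2\mu(t-t_0)}|z-z_1|^2dt\le Q^*(t_0)\le a_{\rm u}(t_0)^2/4\sigma. \tag{18}
$$

The bound does not depend on $t_1$. On a fixed short interval it controls the positions of the $z_1$, hence their accelerations, and hence their velocities. Along a sequence $t_1\to T$, the points $z_1(t_0)$ therefore converge to a point of $\mathcal N$. The trajectory $z_*$ through that point satisfies $\int_{t_0}^Te^{2\mu t}|z-z_*|^2dt<\infty$.

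If $T$ were finite, the position of $z$ would stay bounded and $z$ could be continued. So $T=\infty$, $z$ is tempered, and its distance from $z_*$ in configuration space is $O(e^{-\mu t})$. By Eq. (16), every forward trapped trajectory has $hp\le0$. Since $\mu>\gamma/2$, the convergence and its time reverse are also exponential in the original variables. This completes (ii).

Statement (iii) now follows. If $a_{\rm s}$ and $a_{\rm u}$ have opposite signs, or exactly one of them vanishes, then Eq. (16) shows that $h$ never vanishes. If both vanish, the trajectory lies in $\mathcal N$. By symmetry, it remains to treat the case in which both are positive, so that $p>0$ at all times.

At a zero $t_1$ of $h$, compare the trajectory with the one in $\mathcal N$ that has the same $(y,v_y)$. Their difference has $\xi=p\,(t-t_1)+o(t-t_1)$, while $\eta$ and $\dot\eta$ are $O((t-t_1)^2)$. Since $x^\ddagger$ is Lipschitz, $\dot h(t_1)=p>0$. Every zero is thus an upward crossing, and there can be at most one.

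If there were none, either $hp<0$ always or $hp>0$ always. By the preceding argument, the trajectory would be forward trapped in the first case and backward trapped in the second. Both contradict (i). So there is exactly one crossing.

For (iv), note that $a_{\rm s}=a_{\rm u}=p$ at the crossing time $t_1$, and put $\tau=t_1-t_0$. Compare the trajectory with the forward trapped one that shares its $(x,y,v_y)$ at $t_0$. Equations (15) and (17) give

$$
c_0\,a_{\rm s}(t_0)^2e^{2\Lambda\tau}\le p^2/4\sigma .
$$

Next compare it, backward in time, with the trajectory of $\mathcal N$ that shares its $(x,y,v_y)$ at $t_1$. This gives

$$
c_0\,p^2e^{2\Lambda\tau}\le a_{\rm u}(t_0)^2/4\sigma .
$$

Eliminating $p$ proves Eq. (6), because $2\Lambda=\lambda_{\rm u}-\lambda_{\rm s}$.

These results control the reactant population $P_{\rm R}(t)$, the fraction of an ensemble with $x<x^\ddagger$. A trajectory that has escaped to infinity is counted on the side where it ended. Let the ensemble start on the reactant side at $t=0$. By (iii), $P_{\rm R}$ is nonincreasing, and $P_{\rm R}(\infty)$ is the initial fraction with $v_x\le V_{\rm s}$.

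Since $a_{\rm u}=a_{\rm s}+V_{\rm s}-V_{\rm u}$, Eq. (6) confines the trajectories that cross after a large time $t$ to the initial velocities

$$
0<v_x-V_{\rm s}\le2C\,(V_{\rm s}-V_{\rm u})\,e^{-(\lambda_{\rm u}-\lambda_{\rm s})t}.
$$

If the initial $(x,y,v_y)$ lie in a bounded set and $v_x$ has a uniformly bounded conditional density, then

$$
0\le P_{\rm R}(t)-P_{\rm R}(\infty)\le C\,e^{-(\lambda_{\rm u}-\lambda_{\rm s})t}. \tag{19}
$$

The exponent is optimal, since for the harmonic barrier Eq. (6) is an equality with $C=1$.

The criterion itself is also optimal, in the following sense.

**(v)** Suppose that two bath modes have the same bounds $k^\pm$, and that these satisfy the strict reverse of inequality (4). Then there is a potential obeying Eq. (2), quadratic in $q$ and smooth and periodic in $t$, with the following property. For every locally Lipschitz function $X(y,v_y,t)$, the difference $x-X$ changes sign at least twice along some trajectory.

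The example tunes the well-known instability of a rotating anisotropic trap [18] into resonance with the barrier. Choose $\alpha$ slightly larger than $\Lambda$, and put

$$
B=\sqrt{k^--\gamma^2/4+\alpha^2},\qquad A=B+2\alpha,\qquad\Omega=\sqrt{AB}.
$$

The reversed inequality ensures that $A^2-\alpha^2<k^+-\gamma^2/4$. In terms of the rotating coordinates $Y_1+iY_2=e^{-i\Omega t}(y_1+iy_2)$, let

$$
U=\tfrac12\left[-\alpha^2x^2+(B^2-\alpha^2)Y_1^2+(A^2-\alpha^2)Y_2^2\right]+c\,xY_2+\tfrac18\gamma^2(x^2+y_1^2+y_2^2). \tag{20}
$$

Any further modes are taken harmonic and uncoupled, with curvatures $k_j^-$. The bounds (2) hold for small $c$. If $k^->0$, the origin is a rank-one saddle at every instant.

In the rotating frame, Eq. (7) has constant coefficients. With $\zeta=\lambda^2-\alpha^2$, its exponents $\lambda$ are the zeros of

$$
\det\begin{pmatrix}\zeta&0&c\\0&\zeta-2\alpha B&-2\Omega\lambda\\c&2\Omega\lambda&\zeta+2\alpha A\end{pmatrix}
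=\zeta^2\left[\zeta+(A+B)^2\right]-c^2(\zeta-2\alpha B). \tag{21}
$$

For real $\lambda$ we have $\zeta\ge-\alpha^2$, and $A+B>2\alpha$. The determinant is then at least $3\alpha^2\zeta^2-c^2\zeta+2\alpha Bc^2$, which is positive if $0<c^2<24\alpha^3B$. We choose such a $c$, so that no exponent is real.

The $x$ component of any solution then either vanishes identically or changes sign infinitely often. Indeed, its leading part as $t\to\infty$ is a positive factor times a nonzero trigonometric polynomial with zero mean.

Suppose, contrary to (v), that $h=x-X$ never changes sign twice. We continue in the variables of Eq. (7), and first show that the surface must contain an invariant graph. Start a trajectory on the surface at a point $(y,v_y,t_0)$ where $X$ is differentiable. Then $\dot h(t_0)=v_x-V$, where

$$
V=\partial_tX+v_y\cdot\partial_yX+F_y\cdot\partial_{v_y}X
$$

does not depend on $v_x$. For $v_x>V$, our assumption forces $h\ge0$ at all later times and $h\le0$ at all earlier times. For $v_x<V$ the signs are opposite. By continuity, $h\equiv0$ when $v_x=V$. Points of differentiability are dense by Rademacher's theorem, and $V$ is locally bounded. Taking limits, we find a trajectory with $h\equiv0$ above every $(y,v_y,t_0)$.

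The difference of two such trajectories from a bounded set obeys $|\xi|\le C(|\eta|+|\dot\eta|)$ on $[t_0,t_0+1]$. Let $m=|\eta(t_0)|+|\dot\eta(t_0)|$. A short time $\tau$ later, both $\xi-\tau\dot\xi(t_0)$ and $|\eta|+|\dot\eta|$ are $O(m+\tau^2|\dot\xi(t_0)|)$. Fixing a small $\tau$ gives $|\dot\xi(t_0)|\le Cm$. At each time, the trajectories with $h\equiv0$ therefore form a locally Lipschitz graph over $(y,v_y)$.

Choose one of them, $z_*$, at which this graph is differentiable at $t=0$. The linear flow carries the tangent space there to a $2n$-dimensional subspace $S_t$. Its vectors are limits of secants of the graph at time $t$, so $S_t$ is complementary to the $(x,v_x)$ plane. Any solution $\delta$ can thus be written as

$$
\delta(t)=(\ell(t),\ell'(t),0,0)+\text{a vector of }S_t ,
$$

where $\ell$ and $\ell'$ are two scalar functions. Since $X$ is locally Lipschitz, the trajectory $z_*+\theta\delta$ has $h(t)=\theta\,\ell(t)+o(\theta)$ at each fixed $t$.

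The symplectic product $u\cdot\dot u'-\dot u\cdot u'$ of two solutions $u,u'$ is conserved. Take two independent solutions whose products with all of $S_0$ vanish, and let $\xi_1,\xi_2$ be their $x$ components. Their products with $\delta$ are the constants $c_i=\xi_i\ell'-\dot\xi_i\ell$. Because $S_t$ is complementary to the $(x,v_x)$ plane, the Wronskian $\Delta=\xi_1\dot\xi_2-\xi_2\dot\xi_1$ never vanishes.

Choosing $\delta$ with $c_1=1$ and $c_2=0$ gives $\ell=\xi_2/\Delta$. Now $\xi_2$ is not identically zero, so it changes sign infinitely often. For small $\theta$, the trajectory $z_*+\theta\delta$ therefore crosses the surface at least twice. This contradiction proves (v).

Condition (4) reaches far beyond the perturbative regime, and it does not depend on the number of modes. For example, take the barrier (3) with unit frequency and any number of bath oscillators of unit frequency. Add any time-dependent coupling whose Hessian has norm at most $\beta$ and whose force at the origin is polynomially bounded in time. Then Eq. (2) holds with $\omega_{\rm b}^2=1-\beta$ and $k^\pm=1\pm\beta$. Without friction, Eq. (4) allows every $\beta<2\sqrt2-2\approx0.83$. For $\gamma\ge\sqrt2$ it allows every $\beta<1$.

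Thermal noise is also covered. Add white noise to Eq. (1), with $\gamma>0$ and with $\nabla U$ polynomially bounded in $q$ and $t$. Let $\phi$ be the stationary solution of $\ddot\phi+\gamma\dot\phi+\phi=\text{noise}$. Almost surely, $\phi$ is continuously differentiable and polynomially bounded. The variable $\tilde q=q-\phi$ obeys Eq. (1) with the potential $U(\tilde q+\phi,t)-\phi\cdot\tilde q$, which has the same Hessian bounds. The stochastic DS of Ref. [3] thus has an exact anharmonic counterpart for almost every realization of the noise.

Finally, a realistic barrier is concave only near its top. Suppose that Eqs. (2) and (4) hold only in the slab $|x|\le R$, that $\partial_x\nabla_yU$ is bounded there, and that the force along $x$ points strictly outward on both walls. *Then there is a surface (5) inside the slab that is crossed exactly once by each passage from one wall to the other, and never by a passage that returns to the wall it came from.*

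To prove this, let $\bar x$ be the point of $[-R,R]$ nearest to $x$. Replace the force in Eq. (1) by $-\nabla U(\bar x,y,t)+(\Gamma(x-\bar x),0)$, with $\Gamma>\omega_{\rm b}^2$. For two configurations, split $\xi=\xi'+\xi''$, where $\xi'$ is the difference of their values of $\bar x$. The two parts have the same sign. Moreover, $f=f'+(\Gamma-\omega_{\rm b}^2)\xi''$, where $f'=M_{xx}\xi'+M_{xy}\eta$ belongs to the two projected configurations. Since $M_{xx}\ge0$ and $M_{xy}$ is bounded,

$$
\xi f\ge\xi'f'-C|\xi''||\eta|+(\Gamma-\omega_{\rm b}^2)\,\xi''^2\ge\xi'f'-\frac{C^2|\eta|^2}{4(\Gamma-\omega_{\rm b}^2)}.
$$

For large $\Gamma$, Eq. (8) therefore holds with a slightly larger $\rho<\Lambda$. The proof of (i)–(iv) used only Eq. (8), the growth of $F(0,t)$, and the local Lipschitz continuity of the force, so it applies to the modified system.

In that system, the outward force beyond the walls exceeds $\Gamma(|x|-R)$. A trajectory on or beyond a wall escapes on that side, either in the future or in the past according to the direction of its velocity. Hence $|x^\ddagger|<R$, and the walls of entry and exit determine the origin and the fate of each passage. The claim follows from (iii), because the two forces agree inside the slab.

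The slab may move, since passing to a frame $x-\phi(t)$ adds only a linear term to $U$. Consider the frictionless Gaussian barrier $U=2\exp[-(x-0.4\sin\pi t)^2]$ of Ref. [9], with the slab $|x-0.1\sin\pi t|\le0.4$. There $s=x-0.4\sin\pi t$ satisfies $|s|\le0.7<1/\sqrt2$, so the barrier is uniformly concave. On the right wall, the force in the moving frame is $4se^{-s^2}+0.1\pi^2\sin\pi t$, with $s=0.4-0.3\sin\pi t$. It is clearly positive when $\sin\pi t\ge0$. Otherwise $s\ge0.4$, and the first term exceeds $1.3>0.1\pi^2$. The left wall is symmetric, so this model has a recrossing-free DS as well.

In summary, the curvature condition (4) guarantees a moving transition state manifold, critical velocities that decide the fate of every trajectory, and a DS that is free of recrossings throughout phase space. Under this condition, the one-way flux through the surface (5) counts each reactive trajectory exactly once. Beyond the threshold, resonance between bath and barrier can rule out every surface of this form.

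The threshold is sharp for the class of potentials defined by Eq. (2), although an individual potential may violate it and still admit a DS. We have not decided the case of equality, or whether a single bath mode permits a weaker condition. Strongly curved reaction valleys, such as the two-dimensional model of Ref. [9], do not satisfy Eq. (2) and remain outside the present theory.

---

[1] P. Pechukas and E. Pollak, J. Chem. Phys. **71**, 2062 (1979).

[2] T. Uzer, C. Jaffé, J. Palacián, P. Yanguas, and S. Wiggins, Nonlinearity **15**, 957 (2002).

[3] T. Bartsch, R. Hernandez, and T. Uzer, Phys. Rev. Lett. **95**, 058301 (2005).

[4] S. Kawai, A. D. Bandrauk, C. Jaffé, T. Bartsch, J. Palacián, and T. Uzer, J. Chem. Phys. **126**, 164306 (2007).

[5] T. Bartsch, F. Revuelta, R. M. Benito, and F. Borondo, J. Chem. Phys. **136**, 224510 (2012); arXiv:1205.5255.

[6] G. T. Craven, T. Bartsch, and R. Hernandez, Phys. Rev. E **89**, 040801(R) (2014); arXiv:1404.7553.

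[7] G. T. Craven, T. Bartsch, and R. Hernandez, J. Chem. Phys. **141**, 041106 (2014); arXiv:1504.08356.

[8] M. Feldmaier, A. Junginger, J. Main, G. Wunner, and R. Hernandez, Chem. Phys. Lett. **687**, 194 (2017); arXiv:1705.00248.

[9] M. Feldmaier *et al.*, J. Phys. Chem. B **123**, 2070 (2019); arXiv:1903.06966.

[10] P. Khazaei, arXiv:2606.10266.

[11] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971).

[12] D. Blazevski and R. de la Llave, J. Phys. A **44**, 195101 (2011).

[13] R. A. Smith, J. Math. Anal. Appl. **120**, 679 (1986).

[14] M. Anikushin, arXiv:2012.03821.

[15] M. Miklavčič, J. Dyn. Differ. Equ. **3**, 437 (1991).

[16] R. Czaja, P. Kalita, and A. N. Oliveira-Sousa, arXiv:2508.00165.

[17] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, Berlin, 1983), Theorem 11.3.

[18] I. Bialynicki-Birula and T. Sowiński, Phys. Rev. A **71**, 043610 (2005).
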